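\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\title[Word equations and geometric sums]{Word equations and geometric sums\\ in a uniquely divisible group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hillar, Levine and Rhea constructed a uniquely divisible metabelian group in which a word equation $w(X,A)=B$ can have no solution, and can have several, whenever a polynomial $P_w(x^2,y^2)$ has zeros with nonzero coordinates modulo almost all primes. We give a short proof of their theorem. Our group is an affine group built from a ring in which the geometric sums $1+h+\cdots+h^{k-1}$ have been inverted. The theorem then says that $P_w$ is not a unit, and one substitution modulo one prime shows this. A separate argument with the same group proves their conjectured classification of the word equations solvable by radicals.
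\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{uniquely divisible} if its power map $g\mapsto g^k$ is a bijection for every $k\geq1$. Some equations in such a group yield to the extraction of roots. For instance, $XAX=B$ is equivalent to $(XA)^2=BA$, so its only solution is
\[ X=(BA)^{1/2}A^{-1}. \]
Hillar, Levine and Rhea \cite{HLR} showed that the similar equation $X^2AX=B$ need not have a solution at all. Their method attaches to each finite word
\begin{equation}\label{word}
w=A^{a_0}XA^{a_1}X\cdots A^{a_{n-1}}XA^{a_n}\qquad(a_j\geq0)
\end{equation}
its \emph{word polynomial}
\[ P_w(x,y)=\sum_{j=0}^{n-1}x^jy^{s_j},\qquad\text{where } s_j=a_0+\cdots+a_j. \]
We keep this notation throughout, and write $\F_p^*$ for the nonzero residues modulo a prime $p$. The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{HLR}}]\label{main}
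There is a uniquely divisible metabelian group $G$ such that the following holds for every finite word $w$ in $X$ and $A$. Suppose that for all but finitely many primes $p$ there are $x_p,y_p\in\F_p^*$ with $P_w(x_p^2,y_p^2)=0$. Then there are $A,B,B'\in G$ such that $w(X,A)=B$ has no solution $X\in G$, while $w(X,A)=B'$ has at least two.
\end{theorem}

The idea is to compare denominators. In a group of affine maps, extracting a $k$-th root requires division by a \emph{geometric sum}
\[ [k]_h=1+h+\cdots+h^{k-1}\qquad(k\geq1), \]
whereas solving $w(X,A)=B$ requires division by $P_w$. So we invert the geometric sums, which makes the group uniquely divisible by construction, and then check that $P_w$ has not become invertible. The check uses two outside facts. One is Fermat's little theorem. The other is that for every $m\geq1$ there are infinitely many primes $p\equiv-1\pmod m$. This special case of Dirichlet's theorem also has an elementary proof \cite[Chapter V]{Nagell}.

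\begin{example}
The word $XAXAX$ has polynomial $[3]_{xy}$, which we invert, and its equation is solved by a cube root. The word $X^2AX$ has polynomial $1+x+x^2y$, which divides no product of geometric sums.
\end{example}

The new group also gives more. Following \cite{HLR}, call a word \emph{totally decomposable} if it can be built from $X$ by finitely many of the operations
\begin{equation}\label{ops}
v\mapsto Av,\qquad v\mapsto vA,\qquad v\mapsto(vA^k)^mv\quad(m\geq1,\ k\geq0).
\end{equation}

\begin{theorem}\label{class}
In the group $G$ constructed below, the conclusion of Theorem~\ref{main} holds for every word that is not totally decomposable.
\end{theorem}

This implies \cite[Conjecture 1.4]{HLR}, which to our knowledge has remained open; see Corollary~\ref{conj}.

Section~\ref{sec:background} describes earlier work. Sections~\ref{sec:group} and~\ref{sec:proof} contain the whole proof of Theorem~\ref{main}. Section~\ref{sec:radicals} proves Theorem~\ref{class}, and a reader interested only in Theorem~\ref{main} can omit it.

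\section{Background and earlier work}\label{sec:background}

The only earlier proof of Theorem~\ref{main} that we know is that of \cite{HLR}; see also the conference version \cite{FPSAC}. It selects an infinite sequence of primes by the Chinese remainder theorem and Dirichlet's theorem, and attaches to each a group of order $p(p-1)/2$. It then shows that the direct product of these groups modulo their direct sum is uniquely divisible. Nonexistence of solutions is proved in almost every factor by computing with exponents of generators, and nonuniqueness comes from a counting argument in each of those factors.

The proof below needs no sequence of primes, no finite factors, no passage to a limit and no counting. Its group is countable, and a single element witnesses both nonexistence and nonuniqueness. Two ideas are taken from \cite{HLR}. The first is that evaluating $w$ on affine maps produces $P_w$; this is their Lemma 5.3, and it is an instance of the calculus of Magnus \cite{Magnus} and Fox \cite{Fox}. The second is that the squares modulo a suitable prime contain no nontrivial root of unity of small order. We prove both in the form needed.

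The general theory of groups with unique roots was developed by Baumslag \cite{Baumslag}. In the metabelian case, Ledlie \cite{Ledlie} represented the free objects by $2\times2$ matrices, and Kuz'min \cite{Kuzmin} studied them through an analogue of the group ring. Our ring and Lemma~\ref{divisible} belong to that tradition, and we claim no novelty for them. Turning an equation in a metabelian group into a linear equation in a module is also standard; see \cite[Lemma 1]{Mikheenko} for a recent use.

\section{The group and the word polynomial}\label{sec:group}

Let $H=\{x^ry^s:r,s\in\Q\}$ be the multiplicative group of formal monomials with rational exponents. Its group ring $\Z[H]$ is the union of the Laurent polynomial rings $\Z[x^{\pm1/N},y^{\pm1/N}]$, so it is an integral domain. Let $R$ be the ring of fractions whose numerator lies in $\Z[H]$ and whose denominator is a finite product of geometric sums $[k]_h$ with $h\in H$. Define the $R$-module
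\[ M=\bigoplus_{f\in R}R/fR, \]
and let $G$ be the semidirect product consisting of the pairs $(h,z)\in H\times M$, with
\[ (h,z)(h',z')=(hh',\,z+hz'). \]

\begin{lemma}\label{divisible}
The group $G$ is metabelian and uniquely divisible.
\end{lemma}

\begin{proof}
The projection $G\to H$ has abelian kernel and abelian image, so $G$ is metabelian. We have $(h,z)^k=(h^k,[k]_h\,z)$. Since $h\mapsto h^k$ is a bijection of $H$ and each $[k]_h$ is a unit of $R$, the $k$-th power map is a bijection of $G$.
\end{proof}

\begin{lemma}\label{nonunit}
If $P_w$ is not a unit of $R$, then $w$ satisfies the conclusion of Theorem~\ref{main} in $G$.
\end{lemma}

\begin{proof}
Let $A=(y,0)$ and $X=(h,z)$. The $(j+1)$-st letter $X$ of $w$ is preceded by $j$ letters $X$ and $s_j$ letters $A$, so it contributes $h^jy^{s_j}z$ to the second coordinate of the product. Hence
\[ w(X,A)=\bigl(h^ny^{s_n},\,P_w(h,y)\,z\bigr). \]
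Let $e\in M$ be the class of $1$ in the summand $R/P_wR$. Then $e\neq0$, because $P_w$ is not a unit. Multiplication by $P_w$ annihilates this summand, so $P_we=0$ and $e\notin P_wM$. Put
\[ B=(x^ny^{s_n},e),\qquad B'=(x^ny^{s_n},0). \]
Both $(x,0)$ and $(x,e)$ solve $w(X,A)=B'$. A solution of $w(X,A)=B$ would satisfy $h^n=x^n$ and $P_w(h,y)z=e$. If $n\geq1$ then $h=x$, and if $n=0$ then $P_w=0$. In either case $e\in P_wM$, which is false.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $w$ satisfy the hypothesis. By Lemmas~\ref{divisible} and~\ref{nonunit}, it suffices to show that $P_w$ is not a unit of $R$. If it were, there would be an identity
\begin{equation}\label{unit}
P_w\,f=[k_1]_{h_1}\cdots[k_t]_{h_t},\qquad f\in\Z[H],\quad h_i\in H.
\end{equation}
Choose a common multiple $N\geq1$ of the $k_i$ such that $f$ and all the $h_i$ lie in $\Z[x^{\pm1/N},y^{\pm1/N}]$. There are infinitely many primes $p\equiv-1\pmod{2N}$, so for one of them we have $x_p,y_p\in\F_p^*$ with $P_w(x_p^2,y_p^2)=0$. Map this Laurent polynomial ring to $\F_p$ by
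\[ x^{1/N}\mapsto x_p^{(p+1)/N},\qquad y^{1/N}\mapsto y_p^{(p+1)/N}. \]
By Fermat's little theorem, $x\mapsto x_p^2$ and $y\mapsto y_p^2$. Thus $P_w\mapsto0$, and some factor $[k]_h$ on the right of \eqref{unit} maps to $0$ as well. If $c$ is the image of $h$, then
\[ 1+c+\cdots+c^{k-1}=0, \]
and so $c^k=1$. Since $(p+1)/N$ is even, $c=b^2$ for some $b\in\F_p$. Since $k$ divides $(p+1)/2$, Fermat's theorem gives
\[ c=b^2=b^{p+1}=c^{(p+1)/2}=1. \]
The vanishing sum now reads $k=0$ in $\F_p$. This is impossible, because $k$ divides $p+1$. \qed

\begin{remark}
Some input about primes is unavoidable. The equation $X^N=B$ is always uniquely solvable, so Theorem~\ref{main} forces its own hypothesis to fail for $w=X^N$. Thus the theorem implies that there are infinitely many primes $p$ with $(p-1)/2$ prime to $N$.
\end{remark}

\section{Word equations solvable by radicals}\label{sec:radicals}

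We now prove Theorem~\ref{class} by finding the words whose polynomial is a unit of $R$. The first two lemmas are known, and we include their proofs. The first is part of \cite[Lemma 1.3]{HLR}.

\begin{lemma}\label{bijection}
If $v$ is totally decomposable, then $X\mapsto v(X,A)$ is a bijection of any uniquely divisible group, for any element $A$.
\end{lemma}

\begin{proof}
Each operation in \eqref{ops} composes this map with a bijection, since $(gA^k)^mg=(gA^k)^{m+1}A^{-k}$.
\end{proof}

The second comes from the work of de Bruijn \cite{deBruijn} and Long \cite{Long} on complementing sets of integers.

\begin{lemma}\label{tiling}
Let $U,V$ be sets of nonnegative integers such that $1\in U$ and addition is a bijection $U\times V\to\{0,\ldots,n-1\}$. Then $n$ has a divisor $d\geq2$ such that $V\subseteq d\Z$ and $U$ is a union of blocks $I_j=\{jd,\ldots,jd+d-1\}$.
\end{lemma}

\begin{proof}
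Note that $U\cap V=\{0\}$. If $V=\{0\}$, take $d=n$. Otherwise let $d$ be the least positive element of $V$, so that $d\geq2$ and $I_0\subseteq U$. Let $j\geq1$, and assume that the claims about $U$ and $V$ hold below $jd$. Then the sums $\alpha+\beta$ with $\alpha\in U$, $\beta\in V$ and $\alpha,\beta<jd$ form a union $\Sigma$ of blocks.

If $I_j\subseteq\Sigma$ or $jd\geq n$, then $I_j$ meets neither $U$ nor $V$. Otherwise $I_j$ is disjoint from $\Sigma$, and $jd$ lies in $V$ or in $U$. If $jd\in V$, then $I_j=I_0+jd$, so uniqueness gives $I_j\cap U=\emptyset$ and $I_j\cap V=\{jd\}$.

If $jd\in U$, then $jd+d\in U+V$, so $I_j\subseteq U+V$. No $jd+r$ with $0<r<d$ lies in $V$, for $(d-r)+(jd+r)$ would represent $jd+d$ a second time. Hence $I_j\cap V=\emptyset$. Each element of $I_j$ is therefore a sum $\alpha+\beta$ with $\alpha\geq jd$. This forces $\beta<d$ and so $\beta=0$, whence $I_j\subseteq U$.

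This completes the induction. Finally $U+V$ is a union of blocks, so $d$ divides $n$.
\end{proof}

\begin{lemma}\label{period}
Suppose that $a_0=0$, that $n\geq2$, and that $P_w$ is a unit of $R$. Then $n$ has a divisor $d\geq2$ such that $a_j=a_1$ whenever $0<j<n$ and $d\nmid j$.
\end{lemma}

\begin{proof}
Take an identity \eqref{unit}, with $N$ as before. Let $L$ be an algebraically closed field containing $\C[y^s:s\in\Q]$, and view $P_w$ as a polynomial in $x$ over $L$. Its constant term is $1$. Given a root $\xi$, choose $\eta\in L$ with $\eta^N=\xi$ and substitute $\eta$ for $x^{1/N}$ in \eqref{unit}. Some factor $[k]_h$ vanishes, say with $h=x^{i/N}y^s$. Here $i\neq0$, since $[k]_{y^s}\neq0$ in $L$. From $(\eta^iy^s)^k=1$ we get $(\xi y^\lambda)^{ik}=1$ for $\lambda=Ns/i$, so $\xi y^\lambda\in\C$. Collecting the factors $1-x/\xi$ according to $\lambda$ gives a finite product over distinct rationals,
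\begin{equation}\label{slopes}
P_w=\prod_\lambda F_\lambda(xy^\lambda),\qquad F_\lambda\in\C[T],\quad F_\lambda(0)=1.
\end{equation}

Next we use the usual Newton polygon argument. Fix $\lambda$ and give $x^jy^s$ the weight $s-\lambda j$. The part of least weight in a product is the product of the parts of least weight. This part is all of $F_\lambda(xy^\lambda)$, and it is a single term for each other factor in \eqref{slopes}. So $F_\lambda(xy^\lambda)$, multiplied by a nonzero term, is a sum of terms of $P_w$. All nonzero coefficients of $F_\lambda$ are therefore equal, and they equal $F_\lambda(0)=1$. Write $F_\lambda=\sum_{j\in U_\lambda}T^j$.

No cancellation occurs when \eqref{slopes} is expanded. Hence addition is a bijection $\prod_\lambda U_\lambda\to\{0,\ldots,n-1\}$, and if $j=\sum j_\lambda$ with $j_\lambda\in U_\lambda$, then $s_j=\sum\lambda j_\lambda$. The case $j=1$ shows that $1\in U_{a_1}$. Put $U=U_{a_1}$, and let $V$ be the sum of the remaining $U_\lambda$. Then
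\[ s_{\alpha+\beta}=a_1\alpha+s_\beta\qquad(\alpha\in U,\ \beta\in V). \]
Take $d$ from Lemma~\ref{tiling}. If $j=\alpha+\beta$ is not divisible by $d$, then neither is $\alpha$. So $\alpha-1\in U$, and $a_j=s_j-s_{j-1}=a_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Call a word \emph{tame} if the conclusion of Theorem~\ref{main} fails for it in $G$. We show by induction on length that a tame word $w$ is totally decomposable. By Lemma~\ref{nonunit}, $P_w$ is a unit, and in particular $n\geq1$. The case $w=X$ is trivial. If $w=Aw'$ or $w=w'A$, then $w'$ is tame and induction applies.

Otherwise $a_0=a_n=0$ and $n\geq2$, so Lemma~\ref{period} gives
\[ w=vA^{a_d}vA^{a_{2d}}\cdots A^{a_{n-d}}v,\qquad v=(XA^{a_1})^{d-1}X. \]
Thus $w(X,A)=u(v(X,A),A)$ for a shorter word $u$. The word $v$ is totally decomposable, so by Lemma~\ref{bijection} the equations $w(X,A)=B$ and $u(X,A)=B$ always have equally many solutions. Hence $u$ is tame, and so totally decomposable. The operations that build $u$ from $X$ build $w$ from $v$.
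\end{proof}

As in \cite{HLR}, the equation $w(X,A)=B$ is \emph{solvable by radicals} if it has a solution in the free uniquely divisible group on the generators $A$ and $B$.

\begin{corollary}\label{conj}
For a finite word $w$, the following conditions are equivalent.
\begin{enumerate}
\item The word $w$ is totally decomposable.
\item The equation $w(X,A)=B$ has exactly one solution for all $A,B$ in every uniquely divisible group.
\item It has at least one solution for all $A,B$ in every uniquely divisible group.
\item It is solvable by radicals.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{bijection} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)\Rightarrow(4)$ is immediate. A solution in the free uniquely divisible group maps to a solution in $G$ for every choice of $A,B\in G$. So $(4)\Rightarrow(1)$ follows from Theorem~\ref{class}.
\end{proof}

\begin{thebibliography}{99}

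\bibitem{Baumslag}
G.~Baumslag, Some aspects of groups with unique roots, \emph{Acta Math.} 104 (1960), 217--303.

\bibitem{deBruijn}
N.~G. de Bruijn, On number systems, \emph{Nieuw Arch. Wisk.} (3) 4 (1956), 15--17.

\bibitem{Fox}
R.~H. Fox, Free differential calculus I, \emph{Ann. of Math.} 57 (1953), 547--560.

\bibitem{FPSAC}
C.~J. Hillar, L.~Levine and D.~Rhea, Word equations in a uniquely divisible group, FPSAC 2010, \emph{DMTCS Proc.} AN (2010), 749--760.

\bibitem{HLR}
C.~J. Hillar, L.~Levine and D.~Rhea, Equations solvable by radicals in a uniquely divisible group, \emph{Bull. Lond. Math. Soc.} 45 (2013), 61--79; arXiv:1004.5239.

\bibitem{Kuzmin}
Yu.~V. Kuz'min, The variety of metabelian $\mathcal D$-groups, \emph{Math. USSR-Izv.} 6 (1972), 759--781.

\bibitem{Ledlie}
J.~F. Ledlie, Representations of free metabelian $\mathcal D_\pi$-groups, \emph{Trans. Amer. Math. Soc.} 153 (1971), 307--346.

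\bibitem{Long}
C.~T. Long, Addition theorems for sets of integers, \emph{Pacific J. Math.} 23 (1967), 107--112.

\bibitem{Magnus}
W.~Magnus, On a theorem of Marshall Hall, \emph{Ann. of Math.} 40 (1939), 764--768.

\bibitem{Mikheenko}
M.~A. Mikheenko, Groups which do not remain metabelian under solving some unimodular equations, arXiv:2612.10742 (2026).

\bibitem{Nagell}
T.~Nagell, \emph{Introduction to Number Theory}, Wiley, New York, 1951.

\end{thebibliography}

\end{document}
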